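# The motivic DT/PT correspondence for Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the motivic DT/PT correspondence for every smooth projective Calabi–Yau threefold. It holds in the ring of monodromic motives where the invariants are defined, without inverting the classes $\mathbb L^k-1$, and relative to the moduli space of polystable objects on the wall. The proof uses algebraic quiver charts for the stack of pairs, together with an auxiliary framing which turns the wall-crossing into a flop.

**Contents.** 1. Introduction. 2. Vanishing cycles and quotients. 3. The stack of pairs. 4. The main results.

## 1 Introduction

**1.1.1.** Let $X$ be a smooth projective complex threefold with $K_X\simeq\mathcal O_X$ and $H^1(\mathcal O_X)=0$. For a curve class $\beta$ and an integer $n$, let $I_{n,\beta}$ be the Hilbert scheme of subschemes of class $\beta$ and holomorphic Euler characteristic $n$. Let $P_{n,\beta}$ be the corresponding moduli space of stable pairs.

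Pandharipande–Thomas [22] conjectured that the generating series of virtual counts of these spaces differ by the series counting points on $X$. This *DT/PT correspondence* was proved by Bridgeland [8] and Toda [25, 26].

**1.1.2.** Both counts have motivic refinements. Fix orientation data on $X$, which exists by Joyce–Upmeier [15]. Bussi–Joyce–Meinhardt [10] then attach to each of these moduli spaces $Y$ an element $\nu_Y$ of a ring $\overline{\mathrm M}(Y)$ of monodromic motives over $Y$. Put

$$
\mathrm{DT}_\beta(q)=\sum_n q^n\int_{I_{n,\beta}}\nu_{I_{n,\beta}},\qquad
\mathrm{PT}_\beta(q)=\sum_n q^n\int_{P_{n,\beta}}\nu_{P_{n,\beta}} .
$$

The *motivic DT/PT correspondence* is the identity

$$
\mathrm{DT}_\beta(q)=\mathrm{DT}_0(q)\cdot \mathrm{PT}_\beta(q)
\quad\text{in }\overline{\mathrm M}(\mathbb C)((q)). \tag{1}
$$

We prove (1) for all $X$, all $\beta$ and all orientation data. Our main result, Theorem 4.2.1, is a stronger identity over the space $M_{n,\beta}$ to which both moduli spaces contract. In particular, the correspondence holds separately for each Cohen–Macaulay curve in $X$, however singular or non-reduced.

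**1.1.3.** The proof has three steps.

First, Nisnevich locally on $M_{n,\beta}$, we write the stack containing $I_{n,\beta}$ and $P_{n,\beta}$ as the critical locus of a regular function on representations of a framed quiver with one vertex (Theorem 3.3.2).

Second, we add one arrow to make this quiver symmetric. Its two moduli spaces then have the same class over the affine quotient (Theorem 2.3.2). Scaling the new arrow and decomposing both spaces into cells gives a DT/PT identity whose terms are smooth varieties, proper over a common base (Theorem 4.1.2).

Third, we apply the vanishing cycle map to this identity and compare orientations. No division by $\mathbb L^k-1$ occurs at any stage.

**1.1.4.** We describe how (1) relates to earlier work.

Behrend–Bryan–Szendrői [4] studied motivic invariants in degree zero. Davison–Ricolfi [12] proved a motivic correspondence for the local contribution of a smooth curve.

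For general curve classes, the established approach is the wall-crossing formalism of Kontsevich–Soibelman [17], based on orientation data and on the integral identity proved by Lê [19]. It takes place in a Hall algebra of stacks, so it addresses only the image of (1) after all the classes $\mathbb L^k-1$ are inverted. No homomorphism to a field sending $\mathbb L$ to a root of unity extends to that localization. To our knowledge, the identity in $\overline{\mathrm M}$ itself is new.

There are also K-theoretic and categorical forms of the correspondence, due to Kuhn–Liu–Thimm [18] and Pădurariu–Toda [21]. The quivers used below are the DT/PT quivers of [21], where they arise as Ext-quivers. Ext-quivers describe formal or analytic neighbourhoods, which do not suffice for identities of motives; this is the reason for Theorem 3.3.2.

Two ideas in the proof have well-known precedents. The auxiliary framing is in the spirit of the master spaces of Thaddeus and Mochizuki, as used in [18]. Theorem 2.3.2 is in the spirit of the deformation argument for quiver varieties in Nakajima's appendix to [11].

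**1.1.5. Conventions.** Schemes, algebraic spaces and stacks are over $\mathbb C$ and quasi-separated. Schemes and algebraic spaces are of finite type.

Let a reductive group $G$ act on an affine scheme, and let $\theta$ be a character of $G$. A point $x$ is *$\theta$-semistable* if $\langle\theta,\lambda\rangle\geq0$ for every cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)x$ exists. An open subset is *saturated* if it is the preimage of an open subset of the affine quotient.

## 2 Vanishing cycles and quotients

We recall the necessary facts on motives and d-critical loci, and then compare the quotients of an orthogonal representation.

### 2.1 Motives

**2.1.1. The rings.** For an algebraic space $S$, let $\mathrm M(S)$ be the Grothendieck ring of varieties over $S$ with $\mathbb L$ inverted. Let $\mathrm M^{\hat\mu}(S)$ be its monodromic version, with the convolution product, as in [10]. It contains a square root $\mathbb L^{1/2}$. The map $\mathrm M(S)\to\mathrm M^{\hat\mu}(S)$ is injective, because forgetting the action is an additive left inverse.

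For a principal $\mu_2$-bundle $\mathcal P$ on $S$, put

$$
\Upsilon(\mathcal P)=\mathbb L^{-1/2}(1-[\mathcal P]).
$$

The rings $\overline{\mathrm M}(S)$ are the quotients of the rings $\mathrm M^{\hat\mu}(S)$ by the smallest family of ideals which is closed under pushforward and contains the elements $\Upsilon(\mathcal P\otimes\mathcal P')-\Upsilon(\mathcal P)\Upsilon(\mathcal P')$.

All these rings have pullbacks $g^*$, pushforwards $g_!$ and external products $\boxtimes$, satisfying the base change and projection formulae. We write $\int$ for the pushforward to a point.

**2.1.2. Locality.** An element of any of these rings vanishes if it vanishes on each piece of a stratification. Identities can therefore be checked on a Nisnevich cover, and every algebraic space has such a cover by affine schemes; see Bu [9, §2.2].

Likewise, if two $\mu_2$-bundles are isomorphic over every scheme-theoretic point, then they are isomorphic over the pieces of a stratification. They thus have the same class $\Upsilon$.

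**2.1.3. Vanishing cycles.** Let $f$ be a regular function on a possibly singular variety $B$, and let $i\colon B_0\hookrightarrow B$ be its zero locus. Bittner [7, §8] constructs an $\mathrm M(\mathbb C)$-linear map

$$
\Psi_f\colon\mathrm M(B)\longrightarrow\mathrm M^{\hat\mu}(B_0)
$$

which commutes with proper pushforwards and smooth pullbacks. For smooth connected $B$, the element $\Psi_f([B])$ is the motivic nearby cycle of Denef–Loeser, and is zero if $f=0$.

Put $\Phi_f=i^*-\Psi_f$, and regard its values as motives over $B$. We use two consequences.

1. If $B$ is smooth, then $\Phi_f([B])$ is supported on $\operatorname{Crit}(f)$.
2. If $\delta\in\mathrm M(B)$ is supported on $B_0$, then $\Phi_f(\delta)=\delta$.

The second holds because $\mathrm M(B_0)$ is generated over $\mathrm M(\mathbb C)$ by smooth varieties proper over $B_0$.

### 2.2 Oriented d-critical loci

**2.2.1. Critical charts.** Joyce [14] defines a sheaf $\mathcal S^0_Y$ on any scheme $Y$. If $Y$ is closed in a smooth variety $U$, with ideal $J$, its sections are the classes $f\in\mathcal O_U/J^2$ such that $df\in J\,\Omega_U$ and $f|_{Y^{\rm red}}=0$. Sections pull back along arbitrary morphisms, by pulling back $f$ along local extensions to the ambient varieties.

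A *d-critical structure* is a section which locally has a representative $(U,f)$ with $Y=\operatorname{Crit}(f)$. Such a representative is a *critical chart*. By [14, Proposition 2.7], every representative of a d-critical structure with $\dim U=\dim T_yY$ is a critical chart near $y$.

**2.2.2. Lemma.** *Let $(U,f)$ represent a d-critical structure on $Y$. If the kernel of $\operatorname{Hess}_y f$ is $T_yY$, then $Y=\operatorname{Crit}(f)$ near $y$.*

**Proof.** Choose étale coordinates such that $\partial_1,\dots,\partial_r$ span a complement to $T_yY$. Near $y$, the functions $\partial_1f,\dots,\partial_rf\in J$ cut out a smooth subvariety $U'\supset Y$ with $T_yU'=T_yY$. Hence

$$
Y\subset\operatorname{Crit}(f)\subset\operatorname{Crit}(f|_{U'})=Y
$$

near $y$. ∎

**2.2.3. Virtual motives.** A d-critical scheme has a canonical line bundle $K_Y$ on $Y^{\rm red}$, identified with $K_U^{\otimes2}$ on each chart. An *orientation* is a square root $L$ of $K_Y$. It determines a $\mu_2$-bundle $\mathcal P_{U,f}$ on each chart, consisting of the isomorphisms $L\simeq K_U|_{Y^{\rm red}}$ whose square is the given identification.

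By [10, Theorem 5.10], there is a unique $\nu_Y\in\overline{\mathrm M}(Y)$ which on every chart equals

$$
\mathbb L^{-\dim U/2}\cdot\Phi_f([U])\cdot\Upsilon(\mathcal P_{U,f}). \tag{2}
$$

Its pointwise Euler characteristic is the Behrend function [3].

Oriented d-critical structures also make sense on stacks, and pull back along smooth morphisms. The element $\nu_Y$ commutes with étale pullback [5, §5]. The motivic Thom–Sebastiani theorem [13], in the form used in [10], gives $\nu_{Y\times Y'}=\nu_Y\boxtimes\nu_{Y'}$.

### 2.3 Orthogonal representations

**2.3.1.** A representation of a reductive group is *orthogonal* if it has an invariant non-degenerate quadratic form. Equivalently, dual irreducible representations occur with equal multiplicities, and irreducible representations of symplectic type occur with even multiplicities. Thus, if $W$ and $W\oplus W'$ are orthogonal, then so is $W'$.

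Adjoint representations are orthogonal. It follows that $\mathfrak g/\mathfrak h$ is an orthogonal representation of $H$ whenever $H\subset G$ are reductive groups.

**2.3.2. Theorem.** *Let $W$ be an orthogonal representation of a reductive group $G$. Let $\theta_+,\theta_-$ be characters such that $G$ acts freely on their semistable loci $W^\pm$. Write $X_\pm=W^\pm/G$ and $B=W/\!\!/G$. Then*

$$
[X_+]=[X_-]\quad\text{in }\mathrm M(B).
$$

**Proof.** The varieties $X_\pm$ are smooth, and are projective over $B$. Put $\delta=[X_+]-[X_-]$. By §2.1.2, there is a smallest closed subset $Z\subset B$ outside which $\delta$ vanishes. Suppose that $Z\neq\varnothing$, and give it the reduced structure.

The Luna stratification of $B$, by conjugacy classes of stabilizers of closed orbits, is finite. We can therefore choose a closed point $z\in Z$ near which $Z$ lies in a single stratum. We show that $\delta$ vanishes near $z$, contradicting the choice of $Z$.

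Let $H$ be the stabilizer of a point of the closed orbit over $z$. If $H$ is trivial, then $W\to B$ is a principal bundle near $z$. Both maps $X_\pm\to B$ are then isomorphisms near $z$, and we are done. Assume that $H$ is non-trivial, so that the closed orbit meets neither $W^+$ nor $W^-$.

Write

$$
W|_H=\mathfrak g/\mathfrak h\oplus T,\qquad T=T^H\oplus T'.
$$

By §2.3.1, there is an $H$-invariant non-degenerate quadratic form $h_0$ on $T'$. Regard it as a function on $T/\!\!/H$.

Luna's slice theorem [20] gives an open neighbourhood $B'$ of the origin $z'\in T/\!\!/H$ and an étale map $(B',z')\to(B,z)$ such that

$$
W\times_BB'\simeq G\times^H T^\circ,
$$

where $T^\circ\subset T$ is the preimage of $B'$. The stratum of $z$ pulls back to the image of $T^H$, on which $h_0$ vanishes. Thus $h_0\in I_Z\cdot\mathcal O_{B',z'}$. As $\mathcal O_{B',z'}=\mathbb C+\mathfrak m_{z'}$, there is a function $h\in I_Z\subset\mathcal O(B)$ with

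$$
h-h_0\in\mathfrak m_{z'}I_Z\subset\mathfrak m_{z'}^2 .
$$

The pullbacks of $h$ and $h_0$ therefore have the same differential at every point over $z'$. Such a point has zero component in $T^H$. Its component in $T'$ is non-zero unless it lies on the closed orbit. Hence $h$ has no critical point on $X_\pm$ over $z$. By properness, it has none over a neighbourhood of $z$.

On this neighbourhood, §2.1.3 gives

$$
\delta=\Phi_h(\delta)=\Phi_h([X_+])-\Phi_h([X_-])=0,
$$

since $\delta$ is supported on $Z\subset h^{-1}(0)$. ∎

## 3 The stack of pairs

We recall the geometry of the DT/PT wall, and construct algebraic critical charts for it.

### 3.1 Complexes and orientations

**3.1.1. The stack of complexes.** Let $\mathcal D$ be the algebraic stack of perfect complexes on $X$ with no negative self-extensions. It is the truncation of a $(-1)$-shifted symplectic stack [23], whose pairing is Serre duality. By [5, Theorem 3.18], it has a d-critical structure $\sigma$, and its canonical bundle has fibres

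$$
K_E=\det\mathrm{RHom}(E,E).
$$

The symplectic form is additive under direct sums, since it comes from the Chern character of the universal complex. Consequently,

$$
\oplus^*\sigma=\sigma\boxplus\sigma \tag{3}
$$

wherever the direct sum lies in $\mathcal D$; see Kinjo–Park–Safronov [16].

**3.1.2. Orientation data.** Joyce–Upmeier [15] construct an orientation $L$ for which there is an isomorphism of line bundles with fibres

$$
L_{E\oplus E'}\simeq L_E\otimes L_{E'}\otimes\det\mathrm{RHom}(E,E'),
$$

whose square is the isomorphism given by Serre duality. We fix any $L$ with this property. Every scheme smooth over $\mathcal D$ or $\mathcal D^2$ is given the induced oriented d-critical structure.

Let $E$ be a point of $\mathcal D$ over a field $\kappa\supset\mathbb C$, and put

$$
\Lambda_E=\det\operatorname{Hom}(E,E)\otimes\det\operatorname{Ext}^1(E,E)^{-1}.
$$

Serre duality gives $L_E^{\otimes2}\simeq K_E\simeq\Lambda_E^{\otimes2}$. Choosing bases of $L_E$ and $\Lambda_E$, we obtain a well-defined class $o(E)\in\kappa^\times/\kappa^{\times2}$. All signs and complex constants are squares in $\kappa$, so normalization conventions do not affect it.

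Serre duality also identifies $\Lambda_{E\oplus E'}$ with $\Lambda_E\otimes\Lambda_{E'}\otimes\det\mathrm{RHom}(E,E')$. The property of $L$ therefore gives

$$
o(E\oplus E')=o(E)\,o(E'). \tag{4}
$$

For a quadratic form over $\kappa$, write $\operatorname{disc}\in\kappa^\times/\kappa^{\times2}$ for the determinant of its non-degenerate quotient.

**3.1.3. Lemma.** *Let $Y$ be a scheme smooth over $\mathcal D^r$, where $r=1$ or $2$, and let $(U,f)$ be a critical chart of $Y$. At a $\kappa$-point $y$ of the chart with image $(E_i)\in\mathcal D^r$, the class of $\mathcal P_{U,f}$ is*

$$
\operatorname{disc}(\operatorname{Hess}_yf)\cdot\prod_i o(E_i).
$$

**Proof.** At a closed point, there is a canonical isomorphism $K_Y|_y\simeq(\det T_y^\vee Y)^{\otimes2}$. In any chart, it is induced by the exact sequence

$$
0\to T_yY\to T_yU\xrightarrow{\operatorname{Hess}_yf}T_y^\vee U\to T_y^\vee Y\to0;
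$$

see [14, Theorem 2.28].

In the Darboux charts used in [5] to define $\sigma$, the self-duality of the Hessian complex is the symplectic pairing. The same isomorphism is therefore obtained from $K_{E_i}\simeq\Lambda_{E_i}^{\otimes2}$ and the square of the natural isomorphism

$$
\bigotimes_i\Lambda_{E_i}\otimes\det\Omega_{Y/\mathcal D^r}|_y\simeq\det T_y^\vee Y .
$$

Both descriptions are algebraic on reduced strata where the dimensions of these spaces are constant. They thus agree at all field-valued points.

Now compute the class of $L^{\otimes2}\simeq(\det T_y^\vee Y)^{\otimes2}$ modulo squares, for the induced orientation $L$ of $Y$. The first description gives the class of $\mathcal P_{U,f}$ times $\operatorname{disc}(\operatorname{Hess}_yf)$. The second gives $\prod_i o(E_i)$. ∎

### 3.2 Pairs on the wall

**3.2.1. The moduli stack.** Let $\mathcal M_{n,\beta}$ be the stack of pairs $(F,s)$, where $F$ is a sheaf of dimension at most one with $[F]=\beta$ and $\chi(F)=n$, and $s\colon\mathcal O_X\to F$ has cokernel of finite length. It contains $I_{n,\beta}$ as the open locus where $s$ is surjective. It contains $P_{n,\beta}$ as the open locus where $F$ has no non-zero subsheaf of finite length.

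We use the following standard description of this stack; see Stoppa–Thomas [24], Toda [25, 27] and Pădurariu–Toda [21], and [1, 2] for good moduli spaces.

1. The map sending $(F,s)$ to the complex $E=(\mathcal O_X\to F)$, in degrees $0$ and $1$, makes $\mathcal M_{n,\beta}$ a $\mathbb G_{\rm m}$-torsor over an open substack of $\mathcal D$. This is the torsor of trivializations of $\det E$. The tangent space of $\mathcal M_{n,\beta}$ is $\operatorname{Ext}^1(E,E)$.
2. The stack $\mathcal M_{n,\beta}$ is of finite type, and has a good moduli space $M_{n,\beta}$.
3. Its closed points are the pairs
$$
F=\mathcal O_C\oplus\bigoplus_{j=1}^r V_j\otimes\mathcal O_{x_j},\qquad s=(1,0). \tag{5}
$$
Here $C$ is a Cohen–Macaulay curve, empty if $\beta=0$, the points $x_j$ are distinct, and the $V_j$ are non-zero vector spaces. The stabilizer is $H=\prod_j\mathrm{GL}(V_j)$.

The operation $((F,s),(Q,s'))\mapsto(F\oplus Q,(s,0))$ induces maps

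$$
\oplus\colon M_{n-k,\beta}\times M_{k,0}\longrightarrow M_{n,\beta}.
$$

**3.2.2. A quotient presentation.** Fix $n$ and $\beta$, and write $\mathcal M$ and $M$. Choose $m$ such that $F(m)$ is globally generated and has no higher cohomology for all $(F,s)\in\mathcal M$. If $\beta=0$, every $m$ will do. Put

$$
N=h^0(F(m)),\qquad V=\mathbb C^N,\qquad G=\mathrm{GL}(V).
$$

Let $R\to\mathcal M$ be the bundle of isomorphisms $H^0(F(m))\simeq V$. Automorphisms of $F$ act faithfully on $H^0(F(m))$, so $R$ is an algebraic space. It is cohomologically affine over $M$, hence affine over $M$ by Serre's criterion [1, §3].

From now on, fix an étale map $M'\to M$ with $M'$ affine. Then $S=R\times_MM'$ is an affine $G$-scheme with $S/\!\!/G=M'$. It has a $G$-equivariant oriented d-critical structure.

**3.2.3. Lemma.** *Let $x$ be a closed point of $\mathcal M$, with stabilizer $H$ and tangent space $T$. Then $T\oplus V^\vee$ is an orthogonal representation of $H$. Moreover, every irreducible summand of $T$ occurs in $\mathbb C\oplus V\oplus V^\vee\oplus\operatorname{End}V$.*

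**Proof.** With the notation of (5), we have $V=V_0\oplus\bigoplus_{j\geq1}V_j$, where $H$ acts trivially on $V_0=H^0(\mathcal O_C(m))$. The associated complex is $I_C\oplus\bigoplus_jV_j\otimes\mathcal O_{x_j}[-1]$. Hence

$$
T=\operatorname{Ext}^1(I_C,I_C)\oplus\bigoplus_{j\geq1}
\left(V_j^{\oplus a_j}\oplus(V_j^\vee)^{\oplus b_j}\oplus(\operatorname{End}V_j)^{\oplus3}\right),
$$

where $a_j=\dim\operatorname{Hom}(I_C,\mathcal O_{x_j})$ and, by Serre duality, $b_j=\dim\operatorname{Ext}^1(I_C,\mathcal O_{x_j})$.

The sheaf $I_C$ has rank one and projective dimension at most one. Thus $a_j-b_j=1$, and both statements follow. ∎

### 3.3 Quiver charts

Consider representations of $G$ of the form

$$
A=\mathbb C^{e}\oplus V^{\oplus(b+1)}\oplus(V^\vee)^{\oplus b}\oplus(\operatorname{End}V)^{\oplus c}. \tag{6}
$$

These are representation spaces of a quiver with a vertex of dimension $N$ and a framing vertex of dimension one. Note that $A\oplus V^\vee$ is orthogonal.

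**3.3.1. Lemma.** *There is a $G$-equivariant closed immersion $S\hookrightarrow A$, with $A$ as in (6).*

**Proof.** For each of $V$, $V^\vee$ and $\operatorname{End}V$, the equivariant maps from $S$ to this representation form a finitely generated $\mathcal O(M')$-module. Choose generators of these modules, and algebra generators of $\mathcal O(M')$. After adding zero maps, they define a map $\iota\colon S\to A$ with $A$ as in (6).

Let $\mathcal B\subset\mathcal O(S)$ be the image of $\mathcal O(A)$. It contains the components of every equivariant map from $S$ to

$$
\rho=\mathbb C\oplus V\oplus V^\vee\oplus\operatorname{End}V .
$$

We must show that $\mathcal B=\mathcal O(S)$.

Let $z\in M'$ be a closed point. Let $O=Gx$ be the closed orbit over it, with ideal $\mathfrak a$, and let $H$ be the stabilizer of $x$. By reductivity, equivariant maps on $O$ extend to $S$. The components of $\iota(x)$ therefore span $V^H$, $(V^\vee)^H$ and $(\operatorname{End}V)^H$.

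It follows that the stabilizer of $\iota(x)$ is $H$. Moreover, $\iota(x)$ is a semisimple quiver representation: the framing vertex and $V_0$ form one simple summand, and each $V_j$ with $j\geq1$ is a sum of one-dimensional representations. Its orbit is thus closed. Hence $\iota|_O$ is a closed immersion, and $\mathcal B$ surjects onto $\mathcal O(S)/\mathfrak a$.

The fibre of $\mathfrak a/\mathfrak a^2$ at $x$ is $T^\vee$, with $T$ as in Lemma 3.2.3. Every $H$-linear map $T\to\rho$ gives an invariant element of $(\mathfrak a/\mathfrak a^2)\otimes\rho$, which lifts to an invariant element of $\mathfrak a\otimes\rho$. By Lemma 3.2.3, these maps have no common kernel. Thus $\mathcal B\cap\mathfrak a$ generates $\mathfrak a/\mathfrak a^2$. By induction, $\mathcal B$ surjects onto $\mathcal O(S)/\mathfrak a^r$ for every $r$.

In $\mathcal O(S)/\mathfrak m_z\mathcal O(S)$, the powers of $\mathfrak a$ have zero intersection. Indeed, by Krull's theorem the support of this intersection is disjoint from $O$, whereas every non-empty closed invariant subset of the fibre contains $O$.

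Let $\tau$ be an irreducible representation of $G$. The isotypic component $\mathcal O(S)_\tau$ is a finite $\mathcal O(M')$-module, so its reduction modulo $\mathfrak m_z$ is finite-dimensional. The preceding paragraph gives $(\mathfrak a^r)_\tau\subset\mathfrak m_z\mathcal O(S)_\tau$ for large $r$. Consequently,

$$
\mathcal B_\tau+\mathfrak m_z\mathcal O(S)_\tau=\mathcal O(S)_\tau .
$$

This holds for all $z$, so $\mathcal B_\tau=\mathcal O(S)_\tau$ by Nakayama's lemma. ∎

**3.3.2. Theorem.** *Embed $S\subset A$ as in Lemma 3.3.1. For every closed orbit $O\subset S$, there are a saturated affine open neighbourhood $U\subset A$ of $O$ and a function $f\in\mathcal O(A)^G$ such that $(U,f)$ is a critical chart for $S\cap U$.*

**Proof.** Let $J$ be the ideal of $S$. The d-critical structure is an invariant element of $\mathcal O(A)/J^2$. Lift it to an invariant function $f_0$.

Choose $x\in O$, with stabilizer $H$, and put $\mathcal N=T_xA/T_xS$. Since $df_0\in J\,\Omega_A$, the Hessian of $f_0$ at $x$ descends to an invariant quadratic form on $\mathcal N$. As representations of $H$,

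$$
A\oplus V^\vee\simeq\mathcal N\oplus\mathfrak g/\mathfrak h\oplus(T\oplus V^\vee).
$$

By Lemma 3.2.3 and §2.3.1, the representation $\mathcal N$ is orthogonal.

Taking Hessians along $O$ gives an equivariant surjection from $J^2$ to the sections of the homogeneous bundle on $O$ with fibre $\operatorname{Sym}^2\mathcal N^\vee$. On invariants, we obtain a surjection

$$
(J^2)^G\longrightarrow(\operatorname{Sym}^2\mathcal N^\vee)^H .
$$

We can therefore choose $f\in f_0+(J^2)^G$ whose Hessian is non-degenerate on $\mathcal N$.

By Lemma 2.2.2, the subschemes $S$ and $\operatorname{Crit}(f)$ agree near $x$. The locus where they differ is closed, invariant and disjoint from the closed orbit $O$. Hence it is disjoint from a saturated affine open neighbourhood of $O$. ∎

## 4 The main results

We prove the correspondence first for the smooth moduli spaces of the quiver, and then for $X$.

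### 4.1 The quiver version

**4.1.1. An extra arrow.** Let $A$ be as in (6), and put $W=A\oplus V^\vee$. Write $u$ for the last covector. Let $X_+$ and $X_-$ be the quotients of $W$ for the characters $\det$ and $\det^{-1}$.

A point is $\det$-semistable if and only if its vectors generate $V$ under its endomorphisms. It is $\det^{-1}$-semistable if and only if its covectors, including $u$, generate $V^\vee$. The group $G$ acts freely on both loci.

Let $\mathbb G_{\rm m}$ act by scaling $u$. The variety $X_+$ is a vector bundle of rank $N$ over

$$
I_A=A/\!\!/_{\det}\,G,
$$

and its fixed locus is the zero section.

At a fixed point of $X_-$, the scaling is compensated by a unique cocharacter of $G$. This is a grading $V=\bigoplus_wV^{(w)}$ preserved by the endomorphisms, such that the vectors lie in $V^{(0)}$, the first $b$ covectors are supported on $V^{(0)}$, and $u$ is supported on $V^{(1)}$. Semistability forces $V=V^{(0)}\oplus V^{(1)}$.

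Let $Y_k$ be the open and closed part of the fixed locus where $\dim V^{(1)}=k$. The varieties $I_A$ and $Y_k$ are smooth, and are projective over $A/\!\!/G$.

**4.1.2. Theorem.** *In $\mathrm M(A/\!\!/G)$, we have*

$$
[I_A]=\sum_{k=0}^N\mathbb L^{d_k}[Y_k],\qquad d_k=bk+(c-1)k(N-k). \tag{7}
$$

*If $Y_k$ is non-empty, it has pure dimension $\dim I_A-2d_k$.*

**Proof.** The representation $W$ is orthogonal, so $[X_+]=[X_-]$ in $\mathrm M(W/\!\!/G)$ by Theorem 2.3.2. We restrict this identity to the closed subvariety $A/\!\!/G$.

This subvariety consists of the points of $W/\!\!/G$ that have a limit as $t\to\infty$. By properness, its preimage in $X_\pm$ consists of the points of $X_\pm$ that have such a limit.

In $X_+$, this preimage is the zero section $I_A$. In $X_-$, the theorem of Białynicki-Birula [6] decomposes it into Zariski locally trivial affine bundles over the $Y_k$. Their ranks are the numbers of negative tangent weights, and their projections commute with the maps to $A/\!\!/G$.

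The tangent space along $Y_k$ is $W/\mathfrak g$, with weights $-1,0,1$. The multiplicity of $-1$ is

$$
bk+(c-1)k(N-k)=d_k,
$$

and the multiplicity of $1$ is

$$
(b+1)k+(c-1)k(N-k)+(N-k)=d_k+N.
$$

The first count proves (7). Since $\dim X_-=\dim X_+=\dim I_A+N$, the two counts give the dimension of $Y_k$. ∎

### 4.2 The global version

Let $\mathsf I_{n,\beta}$ and $\mathsf P_{n,\beta}$ be the pushforwards of $\nu_{I_{n,\beta}}$ and $\nu_{P_{n,\beta}}$ to $M_{n,\beta}$.

**4.2.1. Theorem.** *For every $X$ as in §1.1.1, every choice of orientation data, and all $n$ and $\beta$, we have*

$$
\mathsf I_{n,\beta}=\sum_{k\geq0}\oplus_!\bigl(\mathsf P_{n-k,\beta}\boxtimes\mathsf I_{k,0}\bigr)
\quad\text{in }\overline{\mathrm M}(M_{n,\beta}). \tag{8}
$$

To prove this, we interpret the extra arrow in terms of sheaves. The stack $[(R\times V^\vee)/G]$ parametrizes triples $(F,s,u)$ with $u\in H^0(F(m))^\vee$. Call $u$ *non-degenerate* if it is non-zero on $H^0(Q(m))$ for every non-zero subsheaf $Q\subset F$ of finite length.

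Let $H_k$ be the moduli space of pairs $(Q,u)$, where $Q$ has length $k$ and $u$ is non-degenerate. Non-degeneracy says that $u$ generates the linear dual of $Q(m)$ as an $\mathcal O_X$-module, so $H_k\simeq\operatorname{Hilb}^k(X)$.

The map $H_k\to\mathcal D$ given by $(Q,u)\mapsto Q[-1]$ is smooth, since $H_k$ is open in a vector bundle over the stack of sheaves of length $k$. We give $H_k$ the oriented d-critical structure induced by this map. We do not assume that it agrees with that of $I_{k,0}$.

**4.2.2. Lemma.** *Consider a point $(F,s,u)$ of $S\times V^\vee$.*

1. *It is $\det$-semistable if and only if $s$ is surjective.*
2. *It is $\det^{-1}$-semistable if and only if $u$ is non-degenerate.*

*Moreover, the fixed subscheme of $(S\times V^\vee)/\!\!/_{\det^{-1}}G$ under scaling $u$ is*

$$
\coprod_k\,(P_{n-k,\beta}\times H_k)\times_MM',
$$

*embedded by taking direct sums.*

**Proof.** By the Rees construction, a cocharacter $\lambda$ with a limit in $S$ gives a filtration $F_{\geq w}$ of $F$, such that $s$ factors through $F_{\geq0}$ and the graded pair lies in $\mathcal M$. Every such filtration arises in this way. The graded pieces $F_w$ with $w\neq0$ have finite length, and

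$$
\langle\det,\lambda\rangle=\sum_{w\neq0}w\cdot\operatorname{length}(F_w).
$$

The covector $u$ has a limit exactly when it vanishes on $H^0(F_{\geq1}(m))$.

If this weight is negative, then $F_{\geq0}\neq F$, so $s$ is not surjective. Conversely, if $s$ is not surjective, placing its image in degree $0$ and its cokernel in degree $-1$ gives a negative weight. This proves the first statement.

If the weight is positive and $u$ has a limit, then $F_{\geq1}$ is a non-zero subsheaf of finite length on which $u$ vanishes. Conversely, placing any such subsheaf in degree $1$ and the quotient in degree $0$ gives a positive weight. This proves the second statement.

By Lemma 3.3.1 and §4.1.1, semistable triples have no non-trivial automorphisms. A family of them is therefore fixed exactly when it has a grading $F=\bigoplus_wF_w$ such that $s$ lies in $F_0$ and $u$ is supported on $F_1$. This grading is unique, and its summands are flat over the base.

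The summands with $w\neq0$ have fibres of finite length. Non-degeneracy is then equivalent to three conditions: $F_w=0$ for $w\neq0,1$; the pair $(F_0,s)$ is a family of stable pairs; and $(F_1,u)$ is a family in some $H_k$. ∎

**4.2.3. Proof of Theorem 4.2.1.** Let $\mathsf H_k$ be the pushforward of $\nu_{H_k}$ to $M_{k,0}$ under $(Q,u)\mapsto(Q,0)$. We first prove

$$
\mathsf I_{n,\beta}=\sum_k\oplus_!\bigl(\mathsf P_{n-k,\beta}\boxtimes\mathsf H_k\bigr). \tag{9}
$$

*Reduction to a chart.* Let $(U,f)$ be a chart given by Theorem 3.3.2. Put $S^\circ=S\cap U$ and $M^\circ=S^\circ/\!\!/G$. As $M'$ and the chart vary, the schemes $M^\circ$ form a Nisnevich cover of $M$. By §2.1.2, it suffices to prove (9) after pulling back to $M^\circ$.

Let $I_A^\circ$ and $Y_k^\circ$ be the preimages of $U/\!\!/G$ in $I_A$ and $Y_k$. Write $\pi$ for their projections to $U/\!\!/G$, and again write $f$ for the induced functions.

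Critical loci of invariant functions commute with free quotients. They also commute with taking $\mathbb G_{\rm m}$-fixed subschemes, since along the fixed locus $df$ has weight zero. Lemma 4.2.2 therefore gives

$$
\begin{aligned}
\operatorname{Crit}(f|_{I_A^\circ})&=I_{n,\beta}\times_MM^\circ,\\
\operatorname{Crit}(f|_{Y_k^\circ})&=(P_{n-k,\beta}\times H_k)\times_MM^\circ .
\end{aligned} \tag{10}
$$

The maps from $I_A^\circ$ and $Y_k^\circ$ to $[U/G]$ lift locally to $U$. Thus, on each scheme in (10), the section of $\mathcal S^0$ represented by $f$ is the pullback of $\sigma$ along the map to $\mathcal M$. On the first scheme, this is its given d-critical structure. On the second, it is the product structure by (3). Hence $(I_A^\circ,f)$ and $(Y_k^\circ,f)$ are critical charts for the structures in question.

*Orientations.* The bundle $\mathcal P_{U,f}$ on $S^\circ$ is $G$-equivariant. The stabilizers of closed orbits are connected, so they act trivially on its fibres. By descent of vector bundles to good quotients [1, Theorem 10.3], it is the pullback of a $\mu_2$-bundle $\mathcal P$ on $M^\circ$. We claim that

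$$
\Upsilon(\mathcal P_{Y_k^\circ,f})=\pi^*\Upsilon(\mathcal P),\qquad
\Upsilon(\mathcal P_{I_A^\circ,f})=\pi^*\Upsilon(\mathcal P). \tag{11}
$$

Let $y$ be a $\kappa$-point of $\operatorname{Crit}(f|_{Y_k^\circ})$, with associated complexes $E'$ and $Q[-1]$. Choosing a basis of $H^0(F(m))$ gives a point $x\in S^\circ(\kappa)$ with associated complex $E'\oplus Q[-1]$.

Smooth pullback does not change the non-degenerate quotient of a Hessian. So the Hessian of $f$ on $U$ at $x$ has the same discriminant as its Hessian on $X_-$ at $y$. The latter is $\mathbb G_{\rm m}$-invariant. It is therefore the orthogonal sum of the Hessian on $Y_k$ and a form pairing the weights $1$ and $-1$. The non-degenerate quotient of this last form is hyperbolic, so its discriminant is a square in $\kappa$.

By Lemma 3.1.3 and (4), the bundles $\mathcal P_{Y_k^\circ,f}$ at $y$ and $\mathcal P_{U,f}$ at $x$ have the same class. The first equality in (11) now follows from §2.1.2. The second follows from the same argument, using only smooth pullback.

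*Vanishing cycles.* Restrict (7) to $U/\!\!/G$, apply $\Phi_f$, and multiply by $\mathbb L^{-\dim I_A/2}$. Since the maps $\pi$ are proper, we obtain

$$
\pi_!\Bigl(\mathbb L^{-\dim I_A/2}\,\Phi_f([I_A^\circ])\Bigr)
=\sum_k\pi_!\Bigl(\mathbb L^{-\dim Y_k/2}\,\Phi_f([Y_k^\circ])\Bigr).
$$

Both sides are supported on $M^\circ$. Multiply them by $\Upsilon(\mathcal P)$.

By the projection formula, (2), (10) and (11), the left-hand side becomes the pullback of $\mathsf I_{n,\beta}$ to $M^\circ$. The $k$-th term on the right becomes the pullback of the pushforward of

$$
\nu_{P_{n-k,\beta}\times H_k}=\nu_{P_{n-k,\beta}}\boxtimes\nu_{H_k}.
$$

This proves (9).

*The degree zero factor.* Apply (9) with $(n,\beta)=(k,0)$ and the same integer $m$. The space $P_{j,0}$ is empty for $j\neq0$, and $P_{0,0}$ is a reduced point with virtual motive $1$. The map

$$
\oplus\colon M_{0,0}\times M_{k,0}\longrightarrow M_{k,0}
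$$

is the identity, because scalar automorphisms of $Q$ contract any section of $Q$ to zero. Hence $\mathsf H_k=\mathsf I_{k,0}$. Substituting this in (9) gives (8). ∎

### 4.3 Consequences

**4.3.1. Generating series.** Pushing (8) forward to a point and summing over $n$ proves (1).

**4.3.2. A fixed curve.** Let $C\subset X$ be a Cohen–Macaulay curve of class $\beta$. Let $I_n(C)\subset I_{n,\beta}$ be the locus of subschemes whose maximal Cohen–Macaulay subcurve is $C$. Let $P_n(C)\subset P_{n,\beta}$ be the locus of pairs whose section has image $\mathcal O_C$.

These are the preimages of the constructible subset $M_n(C)\subset M_{n,\beta}$ of points (5) with curve $C$. The preimage of $M_n(C)$ under $\oplus$ is $M_{n-k}(C)\times M_{k,0}$. Integrating (8) over $M_n(C)$ therefore gives

$$
\sum_nq^n\int_{I_n(C)}\nu_{I_{n,\beta}}
=\mathrm{DT}_0(q)\cdot\sum_nq^n\int_{P_n(C)}\nu_{P_{n,\beta}} .
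$$

**4.3.3. The numerical version.** The Euler characteristic is a ring homomorphism defined on all of $\overline{\mathrm M}(\mathbb C)$. By Behrend's theorem [3], it sends the coefficients in (1) to the usual virtual counts. We thus recover the theorem of Bridgeland and Toda, without using Hall algebras or Joyce's no-poles theorem.
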